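\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pek}{\mathrm{Pek}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{The Quantum Correction to the Pekar Energy: A Short Proof by Gaussian Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textsc{Abstract}. We give a short proof of the two-term lower bound of Brooks and Seiringer on the ground state energy of the strongly coupled Fr\"ohlich polaron in $\R^3$. The proof compares the phonon field with its vacuum fluctuations by means of Talagrand's transport inequality. It needs no ultraviolet cut-off, and it yields a remainder $\alpha^{-(2+s)}$ for all $s<\frac25$, where the original result has $s<\frac1{29}$.
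\end{abstract}

\section{Introduction and Main Results}

The Fr\"ohlich polaron \cite{Fr} models an electron in an ionic crystal, coupled to the quantized field of optical phonons. In units adapted to large values of the coupling constant $\alpha$, its Hamiltonian on $L^2(\R^3)\otimes\mathcal F(L^2(\R^3))$ is
\begin{align}
\label{Eq-Hamiltonian}
\mathbb H:=-\Delta_x-a(w_x)-a^\dagger(w_x)+\mathcal N .
\end{align}
Here $w_x:=w(\cdot-x)$ with $w(x):=\pi^{-\frac32}|x|^{-2}$, the commutation relations are $[a(f),a^\dagger(g)]=\alpha^{-2}\braket{f|g}$, and $\mathcal N:=\sum_n a^\dagger(e_n)a(e_n)$ for any orthonormal basis $\{e_n\}$ of $L^2(\R^3)$. The interaction is infinitesimally form bounded with respect to $-\Delta_x+\mathcal N$, see \cite{LY,GW}, and $\mathbb H$ is defined as a form sum. We are interested in the ground state energy $E_\alpha:=\inf\sigma(\mathbb H)$.

As $\alpha\to\infty$ the phonon field becomes classical. A real-valued field $\varphi\in L^2_\R(\R^3)$ generates the potential $V_\varphi:=-2w*\varphi\in L^6(\R^3)$. Together with a normalized electron wave function $\psi$ it has the energy
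\begin{align}
\label{Eq-Square}
\braket{\psi|-\Delta+V_\varphi|\psi}+\|\varphi\|^2=\mathcal E^\Pek(\psi)+\big\|\varphi-w*|\psi|^2\big\|^2,
\end{align}
where $\mathcal E^\Pek(\psi):=\|\nabla\psi\|^2-\|w*|\psi|^2\|^2$. The minimum of this expression is the Pekar energy $e^\Pek$. By \cite{Li} it is attained at a positive radial function $\psi^\Pek$ and $\varphi^\Pek:=w*|\psi^\Pek|^2$, and up to the phase of $\psi$ the only minimizers are the translates
\begin{align*}
\psi_y:=\psi^\Pek(\cdot-y),\qquad \varphi_y:=\varphi^\Pek(\cdot-y),\qquad y\in\R^3 .
\end{align*}
Minimizing over $\psi$ alone gives the functional $\mathcal F^\Pek(\varphi):=\|\varphi\|^2+\inf\sigma(-\Delta+V_\varphi)$. Its Hessian $H^\Pek$ is determined by
\begin{align}
\label{Eq-Hessian}
\braket{\xi|H^\Pek|\xi}=\lim_{\epsilon\to0}\epsilon^{-2}\big(\mathcal F^\Pek(\varphi^\Pek+\epsilon\xi)-e^\Pek\big),\qquad \xi\in L^2_\R(\R^3).
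\end{align}

Donsker and Varadhan \cite{DV} proved that $E_\alpha\to e^\Pek$, and Lieb and Thomas \cite{LT} obtained the rate $\alpha^{-\frac15}$. The next term was predicted to be the shift in the zero-point energy of the field, see \cite{Al}, that is,
\begin{align}
\label{Eq-Asymptotics}
E_\alpha=e^\Pek-\frac1{2\alpha^2}\Tr\Big[1-\sqrt{H^\Pek}\,\Big]+o(\alpha^{-2}).
\end{align}
The analogous formula was proved by Frank and Seiringer \cite{FS} for a bounded domain, and by Feliciangeli and Seiringer \cite{FeS} for a torus. On $\R^3$ the upper bound is contained in \cite{MMS}. The lower bound is the main theorem of Brooks and Seiringer \cite{BS}, who obtained it with a remainder $\alpha^{-(2+s)}$ for every $s<\frac1{29}$. We give a new proof of their theorem, in the following stronger form.

\begin{theorem}
\label{Theorem-Main}
There are constants $C,\alpha_0>0$ such that for all $\alpha\ge\alpha_0$
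\begin{align}
\label{Eq-Main}
E_\alpha\ge e^\Pek-\frac1{2\alpha^2}\Tr\Big[1-\sqrt{H^\Pek}\,\Big]-C\alpha^{-\frac{12}5}(\ln\alpha)^{\frac65}.
\end{align}
In particular, for any $s<\frac25$ the last term can be replaced by $-\alpha^{-(2+s)}$ once $\alpha\ge\alpha(s)$.
\end{theorem}

The proof in \cite{BS} starts from the ultraviolet cut-off estimate of \cite{FS,FeS}, which rests on iterated commutator bounds and a Gross transformation. It then constructs a condensed approximate ground state by means of a quantum de Finetti theorem and a sequence of localizations, derives large deviation bounds for this state, and flattens the manifold of minimizers by a nonlinear change of coordinates. Recently Mitrouskas \cite{Mi} extended the lower bound to the excited eigenvalues at total momentum zero, with a remainder of order $\alpha^{-(2+\frac1{58})}$. His argument takes the de Finetti theorem of \cite{BS} as an input.

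None of these steps is needed here. Apart from textbook spectral theory, we use two inputs. The first is the uniqueness and quadratic stability of the minimizer of the classical functional $\mathcal E^\Pek$, see Theorem \ref{Theorem-Pekar}, on which \cite{BS} relies as well. The second consists of the logarithmic Sobolev inequality and the transport inequality for a Gaussian measure on $\R^N$, see Theorem \ref{Theorem-Gauss}.

\medskip
\textbf{Proof strategy of Theorem \ref{Theorem-Main}.} As in \cite{LT}, we confine the electron to a large ball. As in \cite{FS,FeS,BS}, we then replace it by its ground state energy $U(\varphi)$ in the field $\varphi$, which leaves a Schr\"odinger operator $\mathcal N+U(\varphi)$ in the field variables. By density we may assume that there are finitely many of these. Their number never has to be estimated, because all our bounds are independent of it.

The main observation is that in any state the random field $\varphi$ can be written as
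\begin{align*}
\varphi=g+u\qquad\text{with}\qquad \E\|u\|^2\le\langle\mathcal N\rangle,
\end{align*}
where $g$ is distributed like the field in the vacuum. The phonon energy thus pays for the full classical energy of $u$, and we arrive at the classical problem in Eq.~(\ref{Eq-Square}), perturbed by the random potential $V_g$. In a suitable weak norm $\|\cdot\|_*$ the noise $g$ has size $\alpha^{-1}\sqrt{\ln\alpha}$. Its first order effect on a minimizer centered at $y$ is $-2\braket{g|\varphi_y}$. This term is the only obstacle caused by translation invariance: it is much larger than $\alpha^{-2}$, and it need not average to zero if $y$ is correlated with $g$. We therefore condition on $y$ before constructing $g$. Only polynomially many centers have to be distinguished, so the conditioning costs an entropy of order $\ln\alpha$, and hence an energy of order $\alpha^{-2}\ln\alpha$. The result is the bound
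\begin{align*}
\mathcal N+U(\varphi)\ge e^\Pek+c\min_y\|\varphi-\varphi_y\|_*^2-C\alpha^{-2}\ln\alpha .
\end{align*}
It allows us to localize the field to balls of radius $\delta\approx\alpha^{-\frac45}$ around the minimizers. On such a ball $U$ can be replaced by the second order Taylor polynomial of the electron energy, with an error $\delta^3\ll\alpha^{-2}$. What remains is a harmonic oscillator with the unperturbed Hessian, so the zero modes need no separate treatment.

Several ingredients have precedents. Bounding field Hamiltonians from below by an entropy goes back to Federbush \cite{Fe} and Gross \cite{Gr}. Augeri \cite{Au} used Talagrand's inequality to obtain dimension-free mean-field approximations of Gaussian free energies, see also \cite{El}; this is the closest precedent for our decomposition of $\varphi$. The division of field space into a near and a far region is taken from \cite{FS,FeS}. The norm $\|\cdot\|_*$ combines the integration by parts of Lieb and Yamazaki \cite{LY} with the idea, used in \cite{BS}, of measuring the potential in a norm of supremum type.

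\medskip
\textbf{Outline.} Section \ref{Section-Modes} reduces the problem to the operator $\mathcal N+U$. Section \ref{Section-Norm} introduces the weak norm and estimates the vacuum fluctuations. The global bound above is proved in Section \ref{Section-Concentration}, and the local bound on $U$ in Section \ref{Section-Quadratic}. The two are combined in Section \ref{Section-Proof}. Appendix \ref{Appendix-Pekar} collects the facts about the Pekar minimizer that we use.

\section{Models with Finitely Many Modes}
\label{Section-Modes}

In this section we eliminate the electron. Throughout the paper $\alpha\ge2$, and we set
\begin{align*}
L:=\alpha^2,\qquad B_L:=\{x\in\R^3:|x|<L\},\qquad Y:=\alpha^{-1}\mathbb Z^3\cap B_L .
\end{align*}
We call a subspace $X\subset L^2_\R(\R^3)$ \emph{admissible} if it has finite dimension and contains $\varphi_y$ for all $y\in Y$. The letters $c,C$ denote positive constants that may change from line to line, and $A\lesssim B$ means $A\le CB$. \emph{Constants never depend on $\alpha$ or on $X$.} For instance, $|Y|\lesssim\alpha^9$.

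Let $X$ be admissible, with orthonormal basis $e_1,\dots,e_N$, and write its elements as $\varphi=\sum_n\lambda_ne_n$. We identify the Fock space over the complex span of $X$ with $L^2(X)$ in such a way that $a(e_n)=\lambda_n+\frac1{2\alpha^2}\partial_{\lambda_n}$. Then
\begin{align}
\label{Eq-Oscillator}
\mathcal N=-\frac1{4\alpha^4}\Delta_\varphi+\|\varphi\|^2-\frac N{2\alpha^2}.
\end{align}
The vacuum $\Omega$ is proportional to $e^{-\alpha^2\|\varphi\|^2}$, so that $\mathrm d\gamma:=\Omega^2\,\mathrm d\varphi$ is the centered Gaussian measure on $X$ with covariance $(2\alpha)^{-2}$. Since $a(e_n)F\Omega=\frac1{2\alpha^2}(\partial_{\lambda_n}F)\Omega$, we also have
\begin{align}
\label{Eq-Dirichlet}
\braket{F\Omega|\mathcal N|F\Omega}=\frac1{4\alpha^4}\int_X|\nabla F|^2\,\mathrm d\gamma .
\end{align}

\begin{defi}
For $\varphi\in L^2_\R(\R^3)$, let $U(\varphi)$ be the lowest eigenvalue of $-\Delta+V_\varphi$ on $B_L$ with Dirichlet boundary conditions. Let $\psi^\varphi\in H^1_0(B_L)$ be the normalized non-negative eigenfunction, extended by zero to $\R^3$. For admissible $X$ we define the quadratic form
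\begin{align*}
\mathbb K_X:=\mathcal N+U(\varphi)
\end{align*}
on the form domain of $\mathcal N$ in $L^2(X)$.
\end{defi}

This form is well defined because $e^\Pek-\|\varphi\|^2\le U(\varphi)\le C(1+\|\varphi\|)$. The eigenvalue is simple, and hence $U(\varphi)$ and $\psi^\varphi\in H^1(\R^3)$ depend continuously on $\varphi$.

\begin{lem}
\label{Lemma-Reduction}
If $E\in\R$ satisfies $\mathbb K_X\ge E$ for all admissible $X$, then $E_\alpha\ge E-C\alpha^{-4}$.
\end{lem}
\begin{proof}
Finite sums of vectors $\psi\otimes a^\dagger(f_1)\cdots a^\dagger(f_n)\Omega$, with $\psi\in H^1(\R^3)$ and $f_i\in L^2_\R(\R^3)$, are a form core for $-\Delta_x+\mathcal N$, and hence for $\mathbb H$. Choose a normalized $\Psi$ of this type with energy at most $E_\alpha+\alpha^{-4}$. Fix a real $\chi\in C_c^\infty(B_1)$ with $\|\chi\|=1$, and put $\Psi_z:=L^{-\frac32}\chi\big(\frac{x-z}L\big)\Psi$. Then $\int\|\Psi_z\|^2\,\mathrm dz=1$, and the IMS formula gives
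\begin{align*}
\int\braket{\Psi_z|\mathbb H|\Psi_z}\mathrm dz=\braket{\Psi|\mathbb H|\Psi}+L^{-2}\|\nabla\chi\|^2\le E_\alpha+C\alpha^{-4}.
\end{align*}
Thus some $\Psi_z\neq0$ has, after normalization, energy at most $E_\alpha+C\alpha^{-4}$. Translating the electron and the field by $-z$, we obtain a state $\Psi'$ of the same energy that vanishes for $x\notin B_L$. It involves only finitely many real modes, so $\Psi'\in L^2(B_L)\otimes L^2(X)$ for some admissible $X$. As a form on this space, $a(w_x)+a^\dagger(w_x)$ is multiplication by $2\sum_n(w*e_n)(x)\lambda_n=-V_\varphi(x)$. Using $-\Delta_x+V_\varphi\ge U(\varphi)$ for each fixed $\varphi$, we find
\begin{equation*}
\braket{\Psi'|\mathbb H|\Psi'}\ge\int_{B_L}\braket{\Psi'(x,\cdot)|\mathbb K_X|\Psi'(x,\cdot)}\mathrm dx\ge E.\qedhere
\end{equation*}
\end{proof}

From now on $X$ is an arbitrary admissible space, and functions on $\R^3$ are real-valued unless stated otherwise.

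\section{Estimates on the Vacuum Fluctuations}
\label{Section-Norm}

A random field $g$ with law $\gamma$ satisfies $\E\|g\|^2=\frac N{4\alpha^2}$, over which we have no control. In this section we introduce a weaker norm, in which $g$ is small and which still controls the effect of a field on the electron.

\begin{defi}
Let $m(x):=\max\{1,|x|/L\}$. For $\xi\in L^2_\R(\R^3)$ we define $G_\xi:=(1-\Delta)^{-1}V_\xi$ and
\begin{align*}
\|\xi\|_*:=\sup_{x\in\R^3}\frac{\sqrt{G_\xi(x)^2+|\nabla G_\xi(x)|^2}}{m(x)} .
\end{align*}
\end{defi}

Convolution with $w$ is the operator $\sqrt{4\pi}(-\Delta)^{-\frac12}$. Hence $(G_\xi,\nabla G_\xi)=v*\xi$ for a function $v:\R^3\to\R^4$ such that $|\widehat v(k)|^2$ is a constant multiple of $|k|^{-2}(1+|k|^2)^{-1}$. In particular $v$ is square integrable, so $v*\xi$ is bounded and continuous, and
\begin{align}
\label{Eq-Weaker}
\|\xi\|_*\lesssim\|\xi\| .
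\end{align}

\begin{lem}
\label{Lemma-Form}
For all $\xi\in L^2_\R(\R^3)$, $y\in Y$ and $f\in H^1(\R^3)$ we have
\begin{align}
\label{Eq-Form1}
\left|\braket{f|V_\xi|\psi_y}\right|\lesssim\|\xi\|_*\|f\|_{H^1}.
\end{align}
If in addition $f=b\psi_y$ outside $B_L$ for a constant $|b|\le1$, then
\begin{align}
\label{Eq-Form2}
\left|\braket{f|V_\xi|f}\right|\lesssim\|\xi\|_*\big(\|f\|\,\|f\|_{H^1}+\alpha^{-2}\big).
\end{align}
\end{lem}
\begin{proof}
If $\rho$ is a product of two $H^1$ functions, an integration by parts gives
\begin{align*}
\Big|\int V_\xi\,\rho\,\Big|=\Big|\int\big(G_\xi\,\rho+\nabla G_\xi\cdot\nabla\rho\big)\Big|\le\|\xi\|_*\int m\,\big(|\rho|+|\nabla\rho|\big).
\end{align*}
Since $|y|<L$, we have $0\le m(x)-1\le\alpha^{-2}|x-y|$. By Eq.~(\ref{Eq-Decay}) the norms $\|m\psi_y\|$ and $\|m\nabla\psi_y\|$ are therefore uniformly bounded, and the choice $\rho=f\psi_y$ yields Eq.~(\ref{Eq-Form1}). For $\rho=f^2$ we write $m=1+(m-1)$. The first part contributes at most $3\|f\|\,\|f\|_{H^1}$ to the last integral. The second part vanishes on $B_L$, so it contributes at most $\alpha^{-2}\int|x-y|\big(\psi_y^2+2\psi_y|\nabla\psi_y|\big)\mathrm dx\lesssim\alpha^{-2}$.
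\end{proof}

\begin{lem}
\label{Lemma-Noise}
If $g$ has law $\gamma$, then $\E\|g\|_*^2\lesssim\alpha^{-2}\ln\alpha$.
\end{lem}
\begin{proof}
We use the standard chaining argument. Let $Z$ be one of the four components of $2\alpha\,v*g$. It is a centered Gaussian process with continuous paths. Since $\E\braket{f|g}^2\le(2\alpha)^{-2}\|f\|^2$ for every $f\in L^2_\R(\R^3)$, we have $\E Z(x)^2\lesssim1$ and
\begin{align*}
\E\big(Z(x)-Z(x')\big)^2\lesssim\int\frac{\min\{1,|k|^2|x-x'|^2\}}{|k|^4}\,\mathrm dk\lesssim|x-x'| .
\end{align*}
Let $x_n$ be obtained by rounding the coordinates of $x$ down to $2^{-n}\mathbb Z$, so that
\begin{align*}
Z(x)=Z(x_0)+\sum_{n\ge1}\big(Z(x_n)-Z(x_{n-1})\big).
\end{align*}
As $x$ ranges over $|x|\le R$, with $R\ge2$, the $n$-th term ranges over at most $C8^nR^3$ Gaussian variables of variance at most $C2^{-n}$. For any centered Gaussian variables $Z_1,\dots,Z_M$ of variance at most $s^2$, Jensen's inequality and $\E e^{Z_i^2/(4s^2)}\le\sqrt2$ give $\E\max_iZ_i^2\le4s^2\ln(\sqrt2M)$. Consequently
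\begin{align*}
\Big(\E\sup_{|x|\le R}Z(x)^2\Big)^{\frac12}\lesssim\sum_{n\ge0}2^{-\frac n2}\sqrt{n+\ln R}\lesssim\sqrt{\ln R}.
\end{align*}
The claim follows, since $\sup_xZ(x)^2/m(x)^2\le\sum_{j\ge0}4^{-j}\sup_{|x|\le2^{j+1}L}Z(x)^2$.
\end{proof}

\section{Concentration near the Pekar Minimizers}
\label{Section-Concentration}

The goal of this section is the following global bound in terms of the distance
\begin{align*}
d(\varphi):=\min_{y\in Y}\|\varphi-\varphi_y\|_* .
\end{align*}

\begin{theorem}
\label{Theorem-Global}
There are constants $c,C>0$ such that $\mathbb K_X\ge e^\Pek+c\,d(\varphi)^2-C\alpha^{-2}\ln\alpha$.
\end{theorem}

We first recall the two Gaussian inequalities, rescaled to the covariance $(2\alpha)^{-2}$. For a probability measure $\mathbb P\ll\gamma$ on $X$, let $S(\mathbb P):=\int\ln\frac{\mathrm d\mathbb P}{\mathrm d\gamma}\,\mathrm d\mathbb P$ be its relative entropy.

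\begin{theorem}[Gross \cite{Gr}, Talagrand \cite{Ta}]
\label{Theorem-Gauss}
The following holds in every dimension.
\begin{enumerate}
\item[(i)] If $\int|F|^2\,\mathrm d\gamma=1$ and $\nabla F\in L^2(\gamma)$, then $S(|F|^2\gamma)\le\frac1{2\alpha^2}\int|\nabla F|^2\,\mathrm d\gamma$.
\item[(ii)] If $S(\mathbb P)<\infty$, there is a pair of random vectors $(\varphi,g)$ such that $\varphi$ has law $\mathbb P$, $g$ has law $\gamma$, and $\E\|\varphi-g\|^2\le\frac1{2\alpha^2}S(\mathbb P)$.
\end{enumerate}
\end{theorem}

The next lemma combines them, and in addition makes $g$ independent of a given label.

\begin{lem}
\label{Lemma-Coupling}
Let $\Phi\in L^2(X)$ be a normalized element of the form domain of $\mathcal N$, and let $y:X\to Y$ be measurable. Then there is a pair of random vectors $(\varphi,g)$ such that $\varphi$ has the density $|\Phi|^2$, $g$ has law $\gamma$ and is independent of $y(\varphi)$, and
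\begin{align}
\label{Eq-Coupling}
\E\|\varphi-g\|^2\le\braket{\Phi|\mathcal N|\Phi}+\frac{\ln|Y|}{2\alpha^2}.
\end{align}
\end{lem}
\begin{proof}
Let $\mathrm d\mathbb P:=|\Phi|^2\mathrm d\varphi$. Theorem \ref{Theorem-Gauss}(i) with $F=\Phi/\Omega$ and Eq.~(\ref{Eq-Dirichlet}) show that $S(\mathbb P)\le2\alpha^2\braket{\Phi|\mathcal N|\Phi}$. For each $z\in Y$ with $p_z:=\mathbb P(y=z)>0$, let $\mathbb P_z$ be the measure $\mathbb P$ conditioned on $\{y=z\}$. These sets are disjoint, so
\begin{align*}
\sum_zp_zS(\mathbb P_z)=S(\mathbb P)-\sum_zp_z\ln p_z\le2\alpha^2\braket{\Phi|\mathcal N|\Phi}+\ln|Y| .
\end{align*}
Now pick $z$ with probability $p_z$, and then draw $(\varphi,g)$ from the coupling of $\mathbb P_z$ and $\gamma$ given by Theorem \ref{Theorem-Gauss}(ii). Then $\varphi$ has law $\mathbb P$, and $y(\varphi)=z$ almost surely. The conditional law of $g$ is $\gamma$ for every $z$, which gives the independence. Finally, $\E\|\varphi-g\|^2\le\frac1{2\alpha^2}\sum_zp_zS(\mathbb P_z)$.
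\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem-Global}]
For $\varphi\in X$, let $y(\varphi)$ be the first point, in some fixed enumeration of $Y$, that minimizes $\|\psi^\varphi-\psi_y\|_{H^1}$. This is a measurable function of $\varphi$. We begin with a deterministic estimate. Given any $\varphi,g\in X$, we abbreviate
\begin{align*}
u:=\varphi-g,\qquad\psi:=\psi^\varphi,\qquad y:=y(\varphi),\qquad f:=\psi-\psi_y .
\end{align*}
We have $U(\varphi)=\braket{\psi|-\Delta+V_u|\psi}+\braket{\psi|V_g|\psi}$. We apply Eq.~(\ref{Eq-Square}) to the first term, and we expand the second using $\braket{\psi_y|V_g|\psi_y}=-2\braket{g|\varphi_y}$. This gives the identity
\begin{align*}
\|u\|^2+U(\varphi)+2\braket{g|\varphi_y}=\mathcal E^\Pek(\psi)+\|u-w*\psi^2\|^2+2\braket{f|V_g|\psi_y}+\braket{f|V_g|f}.
\end{align*}
By Lemma \ref{Lemma-Stability}, $\mathcal E^\Pek(\psi)\ge e^\Pek+c\|f\|_{H^1}^2-C\alpha^{-2}$. Since $\|f\|\le2$, and $f=-\psi_y$ outside $B_L$, Lemma \ref{Lemma-Form} bounds the modulus of the last two terms by $C\|g\|_*(\|f\|_{H^1}+\alpha^{-2})$. By Young's inequality the right hand side is therefore at least
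\begin{align}
\label{Eq-Intermediate}
e^\Pek+c\|f\|_{H^1}^2+\|u-w*\psi^2\|^2-C\big(\|g\|_*^2+\alpha^{-2}\big).
\end{align}
The Hardy--Littlewood--Sobolev, H\"older and Sobolev inequalities give
\begin{align*}
\|w*\psi^2-\varphi_y\|\lesssim\|f(\psi+\psi_y)\|_{L^{6/5}}\le2\|f\|_{L^3}\lesssim\|f\|_{H^1}.
\end{align*}
Writing $\varphi-\varphi_y=g+(u-w*\psi^2)+(w*\psi^2-\varphi_y)$ and using Eq.~(\ref{Eq-Weaker}), we see that $d(\varphi)\lesssim\|g\|_*+\|u-w*\psi^2\|+\|f\|_{H^1}$. Together with Eq.~(\ref{Eq-Intermediate}) this shows that, for all $\varphi,g\in X$,
\begin{align}
\label{Eq-Pointwise}
\|\varphi-g\|^2+U(\varphi)+2\braket{g|\varphi_{y(\varphi)}}\ge e^\Pek+c\,d(\varphi)^2-C\big(\|g\|_*^2+\alpha^{-2}\big).
\end{align}

Given a normalized $\Phi$ in the form domain of $\mathcal N$, we now take the expectation of Eq.~(\ref{Eq-Pointwise}) for the pair $(\varphi,g)$ from Lemma \ref{Lemma-Coupling}. As $g$ is centered and independent of $y(\varphi)$, we have $\E\braket{g|\varphi_{y(\varphi)}}=0$. With Eq.~(\ref{Eq-Coupling}) and Lemma \ref{Lemma-Noise} we obtain
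\begin{align*}
\braket{\Phi|\mathbb K_X|\Phi}+\frac{\ln|Y|}{2\alpha^2}\ge e^\Pek+c\braket{\Phi|d^2|\Phi}-C\alpha^{-2}\ln\alpha .
\end{align*}
This is the claim, because $\ln|Y|\lesssim\ln\alpha$.
\end{proof}

\section{Quadratic Approximation of the Classical Energy}
\label{Section-Quadratic}

We next bound $U$ from below near a single minimizer, by completing the square in the excited component of the electron. Operator versions of this step appear in \cite{BM,Mi}. We use the operators
\begin{align*}
h_y:=-\Delta+V_{\varphi_y}-\mu^\Pek,\qquad\mu^\Pek:=e^\Pek-\|\varphi^\Pek\|^2,
\end{align*}
and we write $K_y$ for the operator $1-H^\Pek$ conjugated with the translation by $y$. Their properties are recalled in Eqs.~(\ref{Eq-Gap}) and~(\ref{Eq-K}).

\begin{lem}
\label{Lemma-Local}
There are constants $\delta_0,C>0$ such that for all $y\in Y$ and all $\varphi=\varphi_y+\xi$ with $\|\xi\|_*\le\delta\le\delta_0$
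\begin{align*}
\|\varphi\|^2+U(\varphi)\ge e^\Pek+\braket{\xi|1-K_y|\xi}-C\delta\big(\delta^2+\alpha^{-2}\big).
\end{align*}
\end{lem}
\begin{proof}
Decompose $\psi^\varphi=b\psi_y+f$ with $f\perp\psi_y$. Then $b^2=1-\|f\|^2$, and $f=-b\psi_y$ outside $B_L$. Put $t:=\braket{f|h_y|f}^{\frac12}$ and $q:=\braket{\xi|K_y|\xi}^{\frac12}$. Eq.~(\ref{Eq-Gap}) gives $\|f\|_{H^1}\lesssim t$, and Eq.~(\ref{Eq-K}) gives $\left|\braket{f|V_\xi|\psi_y}\right|\le qt$. Inserting Eqs.~(\ref{Eq-Form1}) and~(\ref{Eq-Gap}) into Eq.~(\ref{Eq-K}), we also see that $q\lesssim\delta$. Using $h_y\psi_y=0$ and Lemma \ref{Lemma-Form}, we obtain
\begin{align*}
U(\varphi)-\mu^\Pek&=t^2+\big(1-\|f\|^2\big)\braket{\psi_y|V_\xi|\psi_y}+2b\braket{f|V_\xi|\psi_y}+\braket{f|V_\xi|f}\\
&\ge-2\braket{\xi|\varphi_y}+(1-C\delta)t^2-2qt-C\delta\alpha^{-2}\\
&\ge-2\braket{\xi|\varphi_y}-(1+2C\delta)q^2-C\delta\alpha^{-2},
\end{align*}
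where the last step is a minimization over $t$, valid for $C\delta_0\le\frac12$. The claim now follows from $\delta q^2\lesssim\delta^3$ and the identity $\|\varphi\|^2+\mu^\Pek-2\braket{\xi|\varphi_y}=e^\Pek+\|\xi\|^2$.
\end{proof}

\section{Proof of Theorem \ref{Theorem-Main}}
\label{Section-Proof}

It remains to combine Theorem \ref{Theorem-Global} and Lemma \ref{Lemma-Local} by a partition of unity on $X$. We raise the cut-off functions to a high power, so that their overlaps cost only a logarithm. Partitions with such a logarithmic loss are familiar from the theory of Lipschitz extensions, see \cite{JLS,LN}.

\begin{lem}
\label{Lemma-Partition}
Let $J:=Y\cup\{\infty\}$ and $\delta>0$. There are Lipschitz functions $F_j:X\to[0,1]$, $j\in J$, with
\begin{align*}
\sum_{j\in J}F_j^2=1,\qquad\sum_{j\in J}|\nabla F_j|^2\lesssim\delta^{-2}(\ln\alpha)^2\quad\text{a.e.},
\end{align*}
such that $\|\varphi-\varphi_y\|_*\le2\delta$ on the support of $F_y$ for $y\in Y$, and $d(\varphi)\ge\delta$ on the support of $F_\infty$.
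\end{lem}
\begin{proof}
Define $t_y:=\big(2-\delta^{-1}\|\varphi-\varphi_y\|_*\big)_+$ and $t_\infty:=\big(\delta^{-1}d(\varphi)-1\big)_+$. These functions have the required supports, and $|\nabla t_j|\lesssim\delta^{-1}$ by Eq.~(\ref{Eq-Weaker}). Distinguishing the cases $d(\varphi)\le\frac32\delta$ and $d(\varphi)>\frac32\delta$, we see that $\max_jt_j\ge\frac12$. Let $p:=\lceil\ln|J|\rceil$, consider the vector $T:=(t_j^p)_{j\in J}\in\R^J$ with its Euclidean norm $|T|\ge2^{-p}$, and set $F_j:=t_j^p/|T|$. The derivative of the map $T\mapsto T/|T|$ has norm $|T|^{-1}$. Using this and then H\"older's inequality, we find
\begin{align*}
\sum_{j}|\nabla F_j|^2\lesssim\frac{p^2}{\delta^2|T|^2}\sum_jt_j^{2p-2}\le\frac{p^2}{\delta^2}\,|J|^{\frac1p}\,|T|^{-\frac2p}\le\frac{4e\,p^2}{\delta^2}.
\end{align*}
Since $p\lesssim\ln\alpha$, this is the asserted bound.
\end{proof}

We are now ready to prove Eq.~(\ref{Eq-Main}). Let $\alpha$ be large, and set
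\begin{align*}
E^{(2)}:=e^\Pek-\frac1{2\alpha^2}\Tr\Big[1-\sqrt{H^\Pek}\,\Big],\qquad\delta:=\alpha^{-\frac45}(\ln\alpha)^{\frac25}.
\end{align*}
This choice satisfies $\alpha^{-4}\delta^{-2}(\ln\alpha)^2=\delta^3$. Let $\Phi$ be normalized and in the form domain of $\mathcal N$, and put $\Phi_j:=F_j\Phi$. The IMS formula for the Laplacian in Eq.~(\ref{Eq-Oscillator}) and Lemma \ref{Lemma-Partition} give
\begin{align}
\label{Eq-IMS}
\braket{\Phi|\mathbb K_X|\Phi}\ge\sum_{j\in J}\braket{\Phi_j|\mathbb K_X|\Phi_j}-C\delta^3 .
\end{align}

On the support of $\Phi_\infty$ we have $d(\varphi)^2\ge\delta^2\gg\alpha^{-2}\ln\alpha$. Hence Theorem \ref{Theorem-Global} yields
\begin{align}
\label{Eq-Far}
\braket{\Phi_\infty|\mathbb K_X|\Phi_\infty}\ge e^\Pek\|\Phi_\infty\|^2\ge E^{(2)}\|\Phi_\infty\|^2 .
\end{align}

For $y\in Y$ we use the variable $\xi=\varphi-\varphi_y\in X$. By Eq.~(\ref{Eq-Oscillator}) and Lemma \ref{Lemma-Local}, applied with $2\delta$ in place of $\delta$,
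\begin{align*}
\braket{\Phi_y|\mathbb K_X|\Phi_y}\ge\big(e^\Pek-C\delta^3\big)\|\Phi_y\|^2+\braket{\Phi_y|\mathbb Q_y|\Phi_y},
\end{align*}
where
\begin{align*}
\mathbb Q_y:=-\frac1{4\alpha^4}\Delta_\xi+\braket{\xi|1-K_y|\xi}-\frac N{2\alpha^2}.
\end{align*}
Let $k_1\ge\dots\ge k_N$ be the eigenvalues of the compression of $K_y$ to $X$. They lie in $[0,1]$, and by the min-max principle $k_n$ is at most the $n$-th largest eigenvalue of $1-H^\Pek$. In a corresponding eigenbasis $\mathbb Q_y$ separates into one-dimensional operators. Since $-\frac1{4\alpha^4}\partial_\lambda^2+\omega^2\lambda^2\ge\frac\omega{2\alpha^2}$ for all $\omega\ge0$, including $\omega=0$, we get
\begin{align*}
\mathbb Q_y\ge-\frac1{2\alpha^2}\sum_{n=1}^N\Big(1-\sqrt{1-k_n}\Big)\ge-\frac1{2\alpha^2}\Tr\Big[1-\sqrt{H^\Pek}\,\Big].
\end{align*}
Therefore
\begin{align}
\label{Eq-Near}
\braket{\Phi_y|\mathbb K_X|\Phi_y}\ge\big(E^{(2)}-C\delta^3\big)\|\Phi_y\|^2 .
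\end{align}

Inserting Eqs.~(\ref{Eq-Far}) and~(\ref{Eq-Near}) into Eq.~(\ref{Eq-IMS}), and using $\sum_j\|\Phi_j\|^2=1$, we conclude that $\mathbb K_X\ge E^{(2)}-C\delta^3$ for every admissible $X$. Since $\delta^3=\alpha^{-\frac{12}5}(\ln\alpha)^{\frac65}$, Theorem \ref{Theorem-Main} follows from Lemma \ref{Lemma-Reduction}.\qed

\appendix

\section{Properties of the Pekar Minimizer}
\label{Appendix-Pekar}

This appendix concerns only the classical problem. In the following theorem, existence and uniqueness are due to Lieb \cite{Li}. The inequality is \cite[Lemma 6]{FRS} (Lemma 2.6 in the arXiv version), and it rests on the non-degeneracy result of Lenzmann \cite{Le}. The functionals in these references differ from ours only by a rescaling.

\begin{theorem}
\label{Theorem-Pekar}
Up to translations and phases, $\mathcal E^\Pek$ has a unique normalized minimizer $\psi^\Pek$, which can be chosen positive and radial. There is a constant $\kappa>0$ such that all complex-valued $\psi\in H^1(\R^3)$ with $\|\psi\|=1$ satisfy
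\begin{align}
\label{Eq-Coercivity}
\mathcal E^\Pek(\psi)-e^\Pek\ge\kappa\min_{z\in\R^3,\,\theta\in\R}\|\psi-e^{i\theta}\psi_z\|_{H^1}^2 .
\end{align}
\end{theorem}

We record some standard consequences. By Eq.~(\ref{Eq-Square}), $\psi^\Pek$ is the ground state of $-\Delta+V_{\varphi^\Pek}$, with eigenvalue $\mu^\Pek<0$. The potential $V_{\varphi^\Pek}=-2|\cdot|^{-1}*|\psi^\Pek|^2$ is bounded and vanishes at infinity. Hence the eigenvalue is simple and isolated, and the eigenfunction and its gradient decay exponentially in the $L^2$ sense \cite{Ag}. In particular
\begin{align}
\label{Eq-Decay}
&\psi^\Pek\in H^2(\R^3),\qquad|x|\psi^\Pek,\ |x||\nabla\psi^\Pek|\in L^2(\R^3),\\
\label{Eq-Gap}
&\braket{f|h_y|f}\ge c\|f\|_{H^1}^2\qquad\text{for all }f\in H^1(\R^3)\text{ with }f\perp\psi_y .
\end{align}
Let $R_y$ be the inverse of $h_y$ on $\{\psi_y\}^\perp$, extended by zero. Second order perturbation theory in Eq.~(\ref{Eq-Hessian}) gives
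\begin{align}
\label{Eq-K}
\braket{\xi|K_y|\xi}=\braket{V_\xi\psi_y|R_y|V_\xi\psi_y}=\sup_{0\neq f\in H^1,\ f\perp\psi_y}\frac{\braket{f|V_\xi|\psi_y}^2}{\braket{f|h_y|f}} .
\end{align}
Thus $K_y\ge0$, and $K_y\le1$ because $\varphi^\Pek$ minimizes $\mathcal F^\Pek$. Eq.~(\ref{Eq-Gap}) implies $R_y\lesssim(1-\Delta)^{-1}$, and so
\begin{align*}
\Tr\Big[1-\sqrt{H^\Pek}\,\Big]\le\Tr\,K_0\lesssim\iint\frac{|\widehat{\psi^\Pek}(k')|^2}{|k|^2(1+|k+k'|^2)}\,\mathrm dk\,\mathrm dk'<\infty .
\end{align*}

Finally we check that for an electron confined to $B_L$, the center in Eq.~(\ref{Eq-Coercivity}) can be taken from the finite set $Y$.

\begin{lem}
\label{Lemma-Stability}
All non-negative $\psi\in H^1_0(B_L)$ with $\|\psi\|=1$ satisfy
\begin{align*}
\min_{y\in Y}\|\psi-\psi_y\|_{H^1}^2\lesssim\mathcal E^\Pek(\psi)-e^\Pek+\alpha^{-2}.
\end{align*}
\end{lem}
\begin{proof}
Let $z$ and $\theta$ be optimal in Eq.~(\ref{Eq-Coercivity}), and put $D:=\|\psi-e^{i\theta}\psi_z\|_{H^1}$. As $\psi$ and $\psi_z$ are real, we may assume that $e^{i\theta}=\pm1$. It suffices to find $y\in Y$ with $\|\psi-\psi_y\|_{H^1}\lesssim D+\alpha^{-1}$.

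If $D\ge\frac12$ we take $y=0$, since $\|\psi-\psi_0\|_{H^1}\le D+2\|\psi^\Pek\|_{H^1}\lesssim D$. Suppose that $D<\frac12$. Then $e^{i\theta}=1$, because $\|\psi+\psi_z\|\ge1$. Moreover $|z|<L$, since otherwise at least half of the mass of $\psi_z$ would lie outside $B_L$, giving $D^2\ge\frac12$. Rounding the coordinates of $z$ towards zero produces a point $y\in Y$ with $|y-z|\le\sqrt3\,\alpha^{-1}$, and $\|\psi_y-\psi_z\|_{H^1}\lesssim\alpha^{-1}$ by Eq.~(\ref{Eq-Decay}).
\end{proof}

\end{document}
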